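\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{\bf Stationary Nash Equilibria of\\ Linear Quadratic Differential Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $N$-person linear quadratic differential game on an infinite horizon is
studied. The existence of a stationary feedback Nash equilibrium, that is, of a
stabilizing solution to the coupled algebraic Riccati equations, has been known
only for scalar states or under smallness or sign restrictions. We prove
existence for every jointly controllable system when the cost weights are
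positive definite and each control is weighted mainly by its owner. When
players pay only for their own controls, we prove existence for all
controllable two-person games with one control per player, in any state
dimension, and for several classes of $N$-person games. The equilibria are
obtained as limits of periodic equilibria of games in which the players take
turns on a partition of the time axis.
\end{abstract}

\section{Introduction --- The Existence Issue.}

Let us first recall the regulator problem with one controller: minimize
$\int_0^\infty(\la QX,X\ra+|u|^2)ds$ subject to $\dot X=AX+Bu$. If $(A,B)$ is
controllable and $Q>0$, then
$$PA+A^TP+Q-PBB^TP=0$$
has a positive definite solution, and $u=-B^TPX$ is stabilizing and optimal.
The usual proof is by comparison. The values of the finite horizon problems
increase with the horizon, and the cost of any stabilizing control bounds them.

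Now let $N\ge2$ players share the system
\begin{equation}\label{state}
\dot X(s)=AX(s)+\sum_{j=1}^NB_ju_j(s),\qquad X(0)=x\in\R^n,
\end{equation}
where $u_j(s)\in\R^{m_j}$, $m_j\ge1$. Player $i$ wants to minimize
\begin{equation}\label{cost}
J_i(x;u)=\int_0^\infty\Big[\la Q_iX,X\ra+\sum_{j=1}^N\la R_{ij}u_j,u_j\ra\Big]ds .
\end{equation}
Here $Q_i>0$, $R_{ii}>0$ and $R_{ij}\ge0$ are symmetric matrices. After a
linear change of $u_i$ we may and do take $R_{ii}=I$. The $R_{ij}$ with $i\ne
j$ are called the {\it cross weights}; in many models they are zero. We write
$B=(B_1,\dots,B_N)$ and $m=\sum_jm_j$.

\medskip\noindent
{\bf Problem (G).} Find matrices $K_1,\dots,K_N$ such that $A-\sum_jB_jK_j$ is
Hurwitz and the following holds for all $i$ and $x$: if $u_j=-K_jX$ for $j\ne
i$, then $u_i=-K_iX$ minimizes $J_i$ among all locally square integrable
controls.

\medskip
A solution is called a {\it stationary equilibrium}. The stationary equilibria
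are exactly the matrices $K_i=B_i^TP_i$, where $P_1,\dots,P_N>0$ solve
\begin{equation}\label{ARE}
\left\{\begin{aligned}
&P_iF+F^TP_i+Q_i+\sum_{j=1}^NP_jB_jR_{ij}B_j^TP_j=0,\qquad 1\le i\le N,\\
&F=A-\sum_{j=1}^NB_jB_j^TP_j
\end{aligned}\right.
\end{equation}
(see Lemma \ref{verif} and the Appendix). Comparison is no longer available,
because a change in one feedback changes the system faced by everybody else.
Existence can in fact fail. Take
\begin{equation}\label{example}
N=2,\quad n=1,\quad A=0,\quad B_j=Q_j=1,\quad R_{12}=R_{21}=r .
\end{equation}
For $r\ge3$ there is no stationary equilibrium (see the Appendix). So the
cross weights must be limited. The natural question is whether, with small or
zero cross weights, the hypotheses of the regulator problem give existence.

This question goes back to Starr--Ho \cite{SH}; see the books \cite{BO,E05}
and the survey \cite{E07}. Papavassilopoulos--Medanic--Cruz \cite{PMC} proved
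existence by Brouwer's theorem, under norm conditions on the data. The case
$n=1$ is well understood; see Weeren--Schumacher--Engwerda \cite{WSE} and
Engwerda \cite{E00}. Games on positive systems were treated in \cite{AJ}, and
sufficient conditions for the finite horizon equations are given in
\cite{FJA}. Li--Gaji\'c \cite{LG} proposed an iteration for (\ref{ARE}), but we
know of no complete proof of its convergence for general data. The algebraic
method of \cite{PS} computes the equilibria of a given game without asserting
that there is one. To our knowledge, existence for general data has remained
open for $n\ge2$, even for two players with scalar controls and zero cross
weights.

We assume that $(A,B)$ is controllable and that the cross weights satisfy the
dominance condition (H2) below, which is automatic when they vanish. We prove
that a stationary equilibrium exists in each of the following cases.
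\begin{itemize}
\item All cross weights are positive definite, however small (Theorem
\ref{positive}). The number of players and all dimensions are arbitrary. This
covers an open and dense subset of the data satisfying our assumptions.
\item There are two players with one control each (Theorem \ref{degenerate}).
The state dimension is arbitrary and the cross weights may be zero.
\item The columns of $B$ are independent, and $m=n$, or $n\le4$, or
$R_{ij}>0$ whenever $i<j$ (Theorem \ref{degenerate}).
\end{itemize}
The matrix $A$ may be unstable, the coupling through $A$ and $Q_i$ may be
arbitrarily strong, and no single player has to be able to stabilize the
system. We do not settle the case of singular cross weights outside this list.
In particular, general vector controls with zero cross weights remain open.

Our construction takes its idea from Yong \cite{Y}. To solve a
time-inconsistent problem, he partitions the time interval and gives each piece
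to a different player. Going backward, the player in charge solves a classical
Riccati equation, while the costs of the earlier players are carried along the
resulting trajectory by linear formulas. The difficult coupled equation appears
only in the limit of vanishing mesh. We give the pieces of a partition of
$[0,\infty)$ to the $N$ players of Problem (G) in cyclic order. (Alternating
moves are also familiar from oligopoly theory \cite{CD,MT}.) Two new
ingredients are needed. There is no terminal time, so we look for a fixed point
of the backward induction over one round. Also, the monotonicity of the weights
that gives the uniform bound in \cite{Y} is impossible for a cyclic order, and
we use Liouville's determinant formula instead. To let the cross weights
degenerate, we study Kalman's return difference matrix \cite{K} at high
frequency.

Section 2 treats the games with alternating moves. In Section 3 the mesh tends
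to zero. Section 4 deals with singular cross weights.

\section{Games with Alternating Moves}

We use the following assumptions.

\medskip\noindent
{\bf(H1)} $Q_i>0$, $R_{ii}=I$, $R_{ij}\ge0$, and $(A,B)$ is controllable.

\medskip\noindent
{\bf(H2)} There are $\alpha_1,\dots,\alpha_N>0$ and $\sigma\in(0,1]$ such that
\begin{equation}\label{H2}
\bar R_j:=\sum_{i=1}^N\alpha_iR_{ij}\le(2-\sigma)\alpha_jI,\qquad1\le j\le N .
\end{equation}

\medskip
Thus (H2) says that $\sum_{i\ne j}\alpha_iR_{ij}<\alpha_jR_{jj}$ for each $j$.
For $N=2$ it is equivalent to $\|R_{12}\|\,\|R_{21}\|<1$.

A {\it schedule} is a piecewise constant $\tau$-periodic function
$\theta=(\theta_1,\dots,\theta_N)$ with $0\le\theta_j\le N$. It defines a game
with state equation and running costs
\begin{equation}\label{sched}
\dot X=AX+\sum_j\theta_jB_ju_j,\qquad
\ell_i=\la Q_iX,X\ra+\sum_j\theta_j\la R_{ij}u_j,u_j\ra .
\end{equation}
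The associated Riccati system is
\begin{equation}\label{DRE}
\left\{\begin{aligned}
&\dot P_i+P_iF+F^TP_i+Q_i+\sum_j\theta_jP_jB_jR_{ij}B_j^TP_j=0,\qquad1\le i\le N,\\
&F=A-\sum_j\theta_jB_jB_j^TP_j .
\end{aligned}\right.
\end{equation}
A {\it periodic solution} of (\ref{DRE}) is a continuous, piecewise $C^1$,
$\tau$-periodic solution with all $P_i(s)>0$. The schedule $\theta_j\equiv1$
gives the original game, and its constant periodic solutions are the positive
definite solutions of (\ref{ARE}).

\begin{lemma}\label{verif}
Let $(P_i)$ be a periodic solution of (\ref{DRE}). Then the feedback
$u_j=-B_j^TP_jX$, $1\le j\le N$, is exponentially stabilizing, and no player
can lower his cost by changing his control alone. Along the closed-loop
trajectory with $X(t)=x$,
\begin{equation}\label{rep}
\la P_i(t)x,x\ra=\int_t^\infty\ell_i(s)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Let the players $j\ne i$ use the feedback and let $u_i$ be arbitrary. Then
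$\dot X=FX+\theta_iB_i(u_i+B_i^TP_iX)$, and (\ref{DRE}) gives
\begin{equation}\label{square}
\frac d{ds}\la P_iX,X\ra+\ell_i=\theta_i|u_i+B_i^TP_iX|^2 .
\end{equation}
If Player $i$ also uses the feedback, then $\frac d{ds}\la P_iX,X\ra\le-\la
Q_iX,X\ra$. Since $P_i$ is continuous, periodic and positive definite, $X$
decays exponentially, and (\ref{rep}) follows. If $u_i$ is any control of
finite cost, then $X\in L^2$, so $X(T_k)\to0$ for some $T_k\to\infty$.
Integrating (\ref{square}) up to $T_k$ shows that this cost is at least $\la
P_i(t)x,x\ra$.
\end{proof}

For $\delta>0$, partition $[0,\infty)$ by the points $k\delta$. Give the
interval $[(k-1)\delta,k\delta)$ to Player $j$ if $k\equiv j\pmod N$. Let
$\theta^\delta_j=N$ on the intervals of Player $j$, and $\theta_j^\delta=0$
elsewhere. Then $\theta^\delta$ is a schedule of period $N\delta$, and every
$\theta_j^\delta$ has mean value one. The following result needs no restriction
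on the size of the cross weights.

\begin{theorem}\label{periodic}
Let (H1) hold, and let each pair $(A,B_j)$ be controllable. Then for every
$\delta>0$, system (\ref{DRE}) with $\theta=\theta^\delta$ has a periodic
solution.
\end{theorem}

\begin{proof}
Fix $\delta$, and prescribe terminal values $P_i(N\delta)=G_i\ge0$. We solve
backward, one interval at a time. Let $[a,b]$ be the interval of Player $j$,
and suppose that all $P_i(b)\ge0$ are known. On $[a,b]$ the $j$-th equation
reads
$$\dot P_j+P_jA+A^TP_j+Q_j-NP_jB_jB_j^TP_j=0 .$$
This is the Riccati equation of the standard problem of minimizing
$\int_a^b\ell_j\,ds+\la P_j(b)X(b),X(b)\ra$ over $u_j$. It has a unique
solution on $[a,b]$. Once $P_j$ is known, the other equations are linear. Along
the optimal pair $(X,u_j)$ starting from $(t,x)$, $t\in[a,b]$, we have for
every $i$
\begin{equation}\label{step}
\la P_i(t)x,x\ra=\int_t^b\ell_i\,ds+\la P_i(b)X(b),X(b)\ra .
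\end{equation}
Hence $P_i(t)>0$ for $t<b$. Continuing down to time $0$, we obtain a continuous
map $\Lambda:(G_i)\mapsto(P_i(0))$ from the cone of $N$-tuples of positive
semidefinite matrices into itself.

We claim that $\Lambda$ has bounded range. In this paragraph $C$ may depend on
$\delta$ but not on $(G_i)$. By controllability, Player $j$ can steer $x$ at
time $a$ to $0$ at time $b$ at a cost of at most $C|x|^2$. Therefore
$$\|P_j(a)\|\le C,$$
whatever $P_j(b)$ is. By (\ref{step}) with $i=j$, his optimal control from
$(a,x)$ satisfies $\int_a^b|u_j|^2ds\le C|x|^2$. The state equation then gives
$\max_{[a,b]}|X|\le C|x|$. Using (\ref{step}) again,
$$\|P_i(a)\|\le C\big(1+\|P_i(b)\|\big),\qquad i\ne j .$$
Every player has one turn in $[0,N\delta]$. The first estimate applied at that
turn, and the second at the earlier turns, give $\|P_i(0)\|\le C_*$ with $C_*$
independent of $(G_i)$.

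Thus $\Lambda$ maps the compact convex set $\{0\le G_i\le C_*I,\ 1\le i\le N\}$
into itself. By Brouwer's theorem it has a fixed point, and the corresponding
solution extends periodically.
\end{proof}

The bound just obtained depends on $\delta$. The next estimate holds uniformly
over all schedules. Put
$$P=\sum_i\alpha_iP_i,\qquad Q=\sum_i\alpha_iQ_i,\qquad
\gamma_j=\tr(B_j^TP_jB_j).$$

\begin{proposition}\label{trace}
Let (H1)--(H2) hold. Every periodic solution of (\ref{DRE}) satisfies
\begin{equation}\label{tr}
P(t)\ge cI\quad\text{for all }t,\qquad
\frac1\tau\int_0^\tau\sum_j\theta_j\gamma_j\,ds\le C .
\end{equation}
The constants $c,C>0$ depend only on $n$, $N$, $A$, $(Q_i)$, $(\alpha_i)$,
$\sigma$ and an upper bound for $\|B\|$.
\end{proposition}

\begin{proof}
Consider the closed-loop trajectory from $(t,x)$. Since $\theta_j^2\le
N\theta_j$, we have $|\dot X|^2\le C(|X|^2+\sum_j\theta_j|u_j|^2)\le
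C\sum_i\alpha_i\ell_i$. By (\ref{rep}),
$$|x|^2\le2\int_t^{t+1}\big(|X|^2+|\dot X|^2\big)ds\le C\la P(t)x,x\ra .$$
This is the first assertion. Summing (\ref{DRE}) with the weights $\alpha_i$,
we get
\begin{equation}\label{sum}
\dot P+PF+F^TP+Q+\sum_j\theta_jP_jB_j\bar R_jB_j^TP_j=0 .
\end{equation}
Since $\tr F=\tr A-\sum_j\theta_j\gamma_j$, it follows that
$$\frac d{ds}\log\det P=-2\tr A-\tr(P^{-1}Q)
+\sum_j\theta_j\Big[2\gamma_j-\tr\big(P^{-1}P_jB_j\bar R_jB_j^TP_j\big)\Big].$$
From $P\ge\alpha_jP_j$ we obtain $\alpha_jP_jP^{-1}P_j\le P_j$. So (\ref{H2})
yields
$$\tr\big(P^{-1}P_jB_j\bar R_jB_j^TP_j\big)
\le(2-\sigma)\alpha_j\tr\big(B_j^TP_jP^{-1}P_jB_j\big)\le(2-\sigma)\gamma_j .$$
Consequently $\frac d{ds}\log\det P\ge\sigma\sum_j\theta_j\gamma_j-C$. The left
side has integral zero over a period, which proves the second assertion.
\end{proof}

\section{Stationary Equilibria}

We now let the turns become short.

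\begin{theorem}\label{positive}
Let (H1)--(H2) hold, and let $R_{ij}>0$ for all $i,j$. Then (\ref{ARE}) has a
positive definite solution, and Problem (G) has a stationary equilibrium.
\end{theorem}

\begin{proof}
{\it Step 1. The approximating games.} For $0<\delta\le1/N$ we give every
player $n$ additional weak controls:
$$B_j^\delta=(B_j,\delta I),\qquad
R'_{ij}=\begin{pmatrix}R_{ij}&0\\0&\rho_{ij}I\end{pmatrix}.$$
Here $\rho_{ii}=1$ and $\rho_{ij}=\rho>0$ for $i\ne j$. We fix $\rho$ so small
that the $R'_{ij}$ satisfy (H2), with the same $\alpha_i$ and possibly a
smaller $\sigma$. These weights are positive definite and independent of
$\delta$, and each $(A,B_j^\delta)$ is controllable. By Theorem \ref{periodic},
system (\ref{DRE}) with the data $\theta^\delta,B_j^\delta,R'_{ij}$ has a
periodic solution $(P_i^\delta)$. In Steps 2 and 3 we omit $\delta$ from
$P_i^\delta$ and $\theta^\delta$. The quantities $\gamma_j$ and $\bar R_j$
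refer to the enlarged game, and all constants are independent of $\delta$.

{\it Step 2. Comparison with the uncontrolled flow.} Positive definiteness
gives $Q_i\ge cQ$ and $R'_{ij}\ge c\bar R_j$. So (\ref{rep}) and (\ref{tr})
imply
\begin{equation}\label{equiv}
cI\le P,\qquad cP\le P_i\le\alpha_i^{-1}P .
\end{equation}
For $z\in\R^n$, the Cauchy--Schwarz inequality and (\ref{equiv}) give
$$|(B_j^\delta)^TP_jz|^2\le\gamma_j\la P_jz,z\ra\le C\gamma_j\la Pz,z\ra,$$
$$|(B_j^\delta)^TPz|^2\le\tr\big((B_j^\delta)^TPB_j^\delta\big)\la Pz,z\ra
\le C\gamma_j\la Pz,z\ra .$$
Inserting these and $Q\le CP$ in (\ref{sum}), we find
$$\big|\la(\dot P+PA+A^TP)z,z\ra\big|\le C\beta\la Pz,z\ra,\qquad
\beta=1+\sum_j\theta_j\gamma_j .$$
The period is at most one, so (\ref{tr}) gives $\int_t^{t+1}\beta\,ds\le C$ for
all $t$. Apply Gronwall's inequality to $\la PZ,Z\ra$, where $\dot Z=AZ$ and
$Z(t+r)=z$. This yields
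\begin{equation}\label{flow}
\la P(t)e^{-Ar}z,e^{-Ar}z\ra\le C\la P(t+r)z,z\ra,\qquad0\le r\le1 .
\end{equation}

{\it Step 3. The upper bound.} Let $z$ run over the columns of $B_j$ in
(\ref{flow}). Multiply by $\theta_j(t+r)$, sum over the columns and over $j$,
and integrate in $r$. Since $\tr(B_j^TPB_j)\le C\gamma_j$, we obtain
$$\tr\big(P(t)\Gamma_\delta(t)\big)\le C,\qquad
\Gamma_\delta(t)=\int_0^1\sum_j\theta_j(t+r)e^{-Ar}B_jB_j^Te^{-A^Tr}dr .$$
Each $\theta_j$ is bounded by $N$ and has mean one over intervals of length
$N\delta$. Hence, uniformly in $t$,
$$\Gamma_\delta(t)=\int_0^1e^{-Ar}BB^Te^{-A^Tr}dr+O(\delta).$$
The integral on the right is positive definite because $(A,B)$ is controllable.
Together with (\ref{equiv}), this shows that for small $\delta$,
$$cI\le P_i^\delta(t)\le CI\qquad\text{for all }t\text{ and }i .$$

{\it Step 4. The limit.} By (\ref{DRE}), the derivatives $\dot P_i^\delta$ are
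uniformly bounded. By periodicity, $P_i^\delta(t)=P_i^\delta(0)+O(\delta)$
uniformly in $t$. Choose $\delta\to0$ along a sequence for which
$P_i^\delta(0)\to P_i\ge cI$. Now average (\ref{DRE}) over one period. The
derivative averages to zero and each $\theta_j^\delta$ to one. Moreover,
$B_j^\delta R'_{ij}(B_j^\delta)^T\to B_jR_{ij}B_j^T$ for all $i,j$. In the
limit we obtain (\ref{ARE}), and Lemma \ref{verif} completes the proof.
\end{proof}

\section{Singular Cross Weights}

When cross weights are singular, the players' costs need not be comparable, and
(\ref{equiv}) is lost. Our result in this case is the following.

\begin{theorem}\label{degenerate}
Let (H1)--(H2) hold. Problem (G) has a stationary equilibrium in each of the
following cases:
\begin{itemize}
\item[(i)] $N=2$ and $m_1=m_2=1$;
\item[(ii)] $B$ is square and invertible;
\item[(iii)] $B$ is injective and $n\le4$;
\item[(iv)] $B$ is injective and $R_{ij}>0$ whenever $i<j$.
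\end{itemize}
\end{theorem}

In cases (i)--(iii) all the cross weights may be zero, and then (H2) holds
automatically. Case (ii) includes the games in which each player controls his
own block of state variables, the blocks being coupled through $A$ and the
$Q_i$.

For the proof, replace $R_{ij}$ by $R_{ij}^\e=R_{ij}+\e I$ for $i\ne j$, and
keep $R_{ii}^\e=I$. For small $\e>0$, (H2) holds with the same $\alpha_i$ and
with $\sigma/2$ in place of $\sigma$. Theorem \ref{positive} gives a positive
definite solution $(P_i)$ of the perturbed system (\ref{ARE}). We suppress $\e$
in the notation. Let $K_j=B_j^TP_j$, and let $K$ be the $m\times n$ matrix with
block rows $K_j$. Then $F=A-BK$ is Hurwitz and
\begin{equation}\label{lyap}
P_iF+F^TP_i=-D_i,\qquad D_i=Q_i+\sum_jK_j^TR_{ij}^\e K_j .
\end{equation}
Put
$$G(s)=(sI-F)^{-1}B,\qquad S(s)=I-KG(s).$$
We write $G_i=(sI-F)^{-1}B_i$, and $S_{ij}$ for the $m_i\times m_j$ blocks of
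$S$. The matrix $S$ is the inverse of the return difference. Indeed, from
$A=F+BK$ we get
\begin{equation}\label{ident}
\begin{gathered}
BS(s)=(sI-A)G(s),\qquad\det S(s)=\frac{\det(sI-A)}{\det(sI-F)},\\
S(s)^{-1}=I+K(sI-A)^{-1}B .
\end{gathered}
\end{equation}

\begin{lemma}\label{bounds}
There are $C,s_0>0$, independent of $\e$, with the following properties.
\begin{itemize}
\item[(a)] The eigenvalues of $F$ have real parts in $[-C,0)$, and
$\int_0^\infty\|e^{Ft}B\|^2dt\le C$.
\item[(b)] For real $s$ with $|s|\ge s_0$,
$$\|G(s)\|+\|S_{ii}(s)-I\|\le C/|s| .$$
If $i\ne j$ and $R_{ij}>0$, then also $\|S_{ji}(s)\|\le C/|s|$.
\item[(c)] In each of the cases (i)--(iv), $\|S(s)\|\le C$ for real $s$ with
$|s|\ge s_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Proposition \ref{trace} with $\theta_j\equiv1$ gives
$\gamma_i=\tr(B_i^TP_iB_i)\le C$. Hence
$$-\tr F=\sum_i\gamma_i-\tr A\le C .$$
As $F$ is Hurwitz, this bounds the real parts of its eigenvalues. Also,
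$P_i=\int_0^\infty e^{F^Tt}D_ie^{Ft}dt$ and $D_i\ge Q_i>0$, so
$\int_0^\infty\|e^{Ft}B_i\|^2dt\le C\gamma_i$. This proves (a).

Multiply (\ref{lyap}) by $P_i^{-1}$ and take the trace. We get
$\tr(P_i^{-1}D_i)=-2\tr F\le C$, and therefore $D_i\le CP_i$. In terms of the
norm $|y|_i=\la P_iy,y\ra^{1/2}$, this gives
\begin{equation}\label{norm}
|y|+|K_iy|\le C|y|_i,\qquad |K_jy|\le C|y|_i\quad\text{if }R_{ij}>0,
\end{equation}
as well as $|\la P_iFy,y\ra|=\frac12\la D_iy,y\ra\le C|y|_i^2$. For real $s$
with $|s|$ large, the last inequality implies
$|(sI-F)y|_i\ge\frac12|s|\,|y|_i$. Since $|B_iv|_i^2\le\gamma_i|v|^2$, we
conclude that
$$|G_i(s)v|_i\le C|v|/|s|,\qquad v\in\R^{m_i}.$$
Now (b) follows from (\ref{norm}).

If $B$ is injective, (c) follows from (b) and the first identity in
(\ref{ident}). It remains to consider case (i) with $B_1,B_2$ dependent. If
$B_j=0$ for some $j$, then $K_j=0$ and $G_j=0$, so $S_{12}=S_{21}=0$. Otherwise
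$B_2=\kappa B_1$ with $\kappa\ne0$. Then $S_{12}=\kappa(S_{11}-1)$ and
$S_{21}=\kappa^{-1}(S_{22}-1)$, and (b) applies.
\end{proof}

From now on we are in one of the cases (i)--(iv). Let $\omega=\omega(\e)$ be
the spectral radius of $F$.

\begin{lemma}\label{slow}
If $\omega$ stays bounded along a sequence $\e\to0$, then Problem (G) has a
stationary equilibrium.
\end{lemma}

\begin{proof}
Fix distinct real numbers $s_1,\dots,s_n\ge s_0$ that are not eigenvalues of
$A$. The determinants $\det(s_lI-F)$ are bounded, so by (\ref{ident}) the
numbers $\det S(s_l)$ stay away from zero. By Lemma \ref{bounds}(c) the
matrices $S(s_l)^{-1}$ are bounded. Hence so are the matrices
$K(s_lI-A)^{-1}B$.

The columns of the matrices $(s_lI-A)^{-1}B$, $1\le l\le n$, span $\R^n$.
Indeed, suppose that $w$ is orthogonal to all of them. Then the polynomial
$w^T\operatorname{adj}(sI-A)B$ has degree less than $n$ and vanishes at $n$
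points, so it is zero. Thus $w^TA^kB=0$ for all $k$, and $w=0$.

It follows that $K$ is bounded. Along a subsequence, $K\to K^0$ and $F\to
F^0=A-BK^0$. By Lemma \ref{bounds}(a) and Fatou's lemma, $e^{F^0t}B$ is square
integrable. The pair $(F^0,B)$ is controllable, so $w^*B\ne0$ for every left
eigenvector $w^*$ of $F^0$. Therefore $F^0$ is Hurwitz. The solution of a
Lyapunov equation depends continuously on Hurwitz coefficients, so by
(\ref{lyap}) each $P_i$ converges to a positive definite $P_i^0$. We have
$K_i^0=B_i^TP_i^0$, and $(P_i^0)$ solves (\ref{ARE}) with the original weights.
\end{proof}

The only remaining possibility is that eigenvalues of $F$ escape to infinity
near the imaginary axis. The next lemma describes $S$ on the scale of the
largest one.

\begin{lemma}\label{fast}
Suppose that $\omega\to\infty$ along a sequence $\e\to0$. Along a subsequence,
\begin{equation}\label{char}
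\det(zI-F/\omega)\to z^{n-2p}\varphi(z),\qquad
\varphi(z)=\prod_{k=1}^p(z^2+\nu_k^2),
\end{equation}
where $p\ge1$, $\nu_k>0$ and $\max_k\nu_k=1$. Moreover, for real $z\ne0$,
$S(\omega z)$ converges to a real rational matrix function $\Sigma(z)$ such
that:
\begin{itemize}
\item[(a)] $\Sigma(\infty)=I$, and $\varphi\Sigma$ is a polynomial; in
particular, $\Sigma$ has no real pole;
\item[(b)] $\Sigma_{ii}=I$, and $\Sigma_{ji}=0$ if $i\ne j$ and $R_{ij}>0$;
\item[(c)] $\det\Sigma(z)=z^{2p}/\varphi(z)$.
\end{itemize}
\end{lemma}

\begin{proof}
The eigenvalues of $F/\omega$ lie in the closed unit disc, at least one has
modulus one, and their real parts tend to zero. They are symmetric under
conjugation. This gives (\ref{char}).

The function
\begin{equation}\label{numer}
\det(zI-F/\omega)\big(I-S(\omega z)\big)
=\omega^{-1}K\operatorname{adj}(zI-F/\omega)B
\end{equation}
is a polynomial in $z$ of degree less than $n$. By Lemma \ref{bounds}(c) it is
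bounded at $z=1,\dots,n$. So its coefficients are bounded, and they converge
along a further subsequence. Hence $S(\omega z)\to\Sigma(z)$, where $I-\Sigma$
is strictly proper with denominator $z^{n-2p}\varphi(z)$. By Lemma
\ref{bounds}(c) again, $\|\Sigma(z)\|\le C$ for all real $z\ne0$, so there is
no pole at $0$. This proves (a). Part (b) follows from Lemma \ref{bounds}(b),
and (c) from (\ref{ident}) and (\ref{char}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{degenerate}]
By Lemma \ref{slow}, it suffices to derive a contradiction from
$\omega\to\infty$. We work along the subsequence of Lemma \ref{fast}.

{\it Case (i).} By Lemma \ref{fast}(b),(c),
\begin{equation}\label{prod}
\Sigma_{12}(z)\Sigma_{21}(z)=1-\frac{z^{2p}}{\varphi(z)}>0
\qquad\text{for all }z\in\R .
\end{equation}
Both factors are continuous on $\R$, so each has constant sign there. A real
rational function that vanishes at infinity and has the same sign near
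$+\infty$ and $-\infty$ is $O(z^{-2})$. Thus the left side of (\ref{prod}) is
$O(z^{-4})$. But the right side is asymptotic to $z^{-2}\sum_k\nu_k^2$, a
contradiction.

{\it Case (ii).} Here $(sI-F)^{-1}=G(s)B^{-1}=O(1/|s|)$ for real $|s|\ge s_0$,
uniformly in $\e$. If $\lambda_1,\dots,\lambda_n$ are the eigenvalues of $F$,
then (\ref{ident}) gives
$$\tr S(s)=\tr\big((sI-A)(sI-F)^{-1}\big)
=\sum_{l=1}^n\frac s{s-\lambda_l}+O(1/|s|).$$
Put $s=\omega$ and pass to the limit. We obtain
$$\tr\Sigma(1)=n-2p+\sum_{k=1}^p\frac2{1+\nu_k^2}<n .$$
This contradicts $\Sigma_{ii}=I$.

{\it Case (iii).} Suppose first that $2p=n$. By Lemma \ref{bounds}(b), $\omega
G(\omega z)$ is bounded for each real $z\ne0$. As in the proof of Lemma
\ref{fast}, it converges along a subsequence to a rational function $H(z)$ with
denominator $\varphi(z)$. The first identity in (\ref{ident}) gives
$B\Sigma(z)=zH(z)$. Since $\varphi(0)\ne0$ and $B$ is injective, $\Sigma(0)=0$.
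This contradicts $\Sigma_{ii}=I$.

Hence $2p<n\le4$, so that $p=1$ and $\varphi(z)=z^2+1$. Writing ${\rm
i}=\sqrt{-1}$, we have
$$I-\Sigma(z)=\frac E{z-{\rm i}}+\frac{\bar E}{z+{\rm i}}$$
for some complex matrix $E$. The point ${\rm i}$ is a simple root of the limit
in (\ref{char}). So it is the limit of simple eigenvalues of $F/\omega$, at
which the residues of $I-S(\omega z)$ have rank at most one. These residues
converge to $E$, because the polynomials (\ref{char}) and (\ref{numer})
converge. Thus $E=ab^T$ with $a,b\in\mathbb C^m$.

Split $a$ and $b$ into blocks $a_j,b_j\in\mathbb C^{m_j}$. Since
$\Sigma_{jj}=I$, we have $a_jb_j^T=0$, so $a_j=0$ or $b_j=0$ for each $j$. It
follows that $b^Ta=b^T\bar a=0$, and hence $(I-\Sigma(z))^2=0$. Then
$\det\Sigma\equiv1$, contrary to Lemma \ref{fast}(c).

{\it Case (iv).} By Lemma \ref{fast}(b), $\Sigma$ is block upper triangular
with identity blocks on the diagonal. Again $\det\Sigma\equiv1$, contrary to
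Lemma \ref{fast}(c).
\end{proof}

Finally, controllability can be weakened to stabilizability, apart from
resonances. A stabilizable system can be written as
$$A=\begin{pmatrix}A_1&A_{12}\\0&A_2\end{pmatrix},\qquad
B_j=\begin{pmatrix}\hat B_j\\0\end{pmatrix},$$
with $(A_1,\hat B)$ controllable and $A_2$ Hurwitz. Let $\hat Q_i$ be the upper
left block of $Q_i>0$.

\begin{corollary}
Suppose that the game with data $A_1,\hat B_j,\hat Q_i,R_{ij}$ satisfies the
hypotheses of Theorem \ref{positive} or Theorem \ref{degenerate}. Then there is
a finite set $\mathcal E\subset\mathbb C$, depending only on these data, such
that the full game has a stationary equilibrium whenever $A_2$ is Hurwitz and
has no eigenvalue in $\mathcal E$.
\end{corollary}

\begin{proof}
Let $(\hat P_i)$ be a positive definite solution of (\ref{ARE}) for the smaller
game, with closed-loop matrix $\hat F$. Take $\hat P_i$ as the upper left block
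of $P_i$, and call the upper right block $Y_i$. The upper right blocks of
(\ref{ARE}) are
$$\hat F^TY_i+\sum_j\big(\hat P_j\hat B_jR_{ij}-\hat P_i\hat B_j\big)\hat
B_j^TY_j+Y_iA_2=-\hat P_iA_{12}-Q_i^{12},$$
where $Q_i^{12}$ is the upper right block of $Q_i$. With the $Y_i$ stacked into
one matrix $Y$, the left side is $LY+YA_2$, where $L$ depends only on the
smaller game. Let $\mathcal E$ be the spectrum of $-L$. Under our hypothesis
this Sylvester equation is solvable. The lower right blocks of (\ref{ARE}) are
then Lyapunov equations with the Hurwitz coefficient $A_2$, so they have
symmetric solutions. The resulting $F$ is block triangular with diagonal blocks
$\hat F$ and $A_2$. Hence it is Hurwitz, and (\ref{ARE}) shows that $P_i>0$.
Lemma \ref{verif}, which does not use controllability, applies.
\end{proof}

\section*{Appendix.}

We first check that every stationary equilibrium comes from (\ref{ARE}). Given
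an equilibrium, Player $i$ faces a regulator problem for the stabilizable pair
$(A-\sum_{j\ne i}B_jK_j,B_i)$, with the positive definite state weight
$Q_i+\sum_{j\ne i}K_j^TR_{ij}K_j$. Its optimal control is unique and equals
$-B_i^TP_iX$, where $P_i>0$ solves the corresponding algebraic Riccati
equation. Since this holds for every initial state, $K_i=B_i^TP_i$. The $N$
Riccati equations then form the system (\ref{ARE}).

For the game (\ref{example}), this system is
$$p_1^2+2p_1p_2-rp_2^2=1,\qquad p_2^2+2p_1p_2-rp_1^2=1 .$$
Subtracting gives $(1+r)(p_1^2-p_2^2)=0$. A positive solution therefore has
$p_1=p_2$ and $(3-r)p_1^2=1$. So an equilibrium exists if and only if $r<3$.
Condition (H2) reads $r<1$ here. Thus (H2) cannot be dropped from Theorems
\ref{positive} and \ref{degenerate}, although we do not claim that its constant
is the best possible.

\begin{thebibliography}{99}

\bibitem{AJ} T.~P.~Azevedo-Perdico\'ulis and G.~Jank, Linear quadratic Nash
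games on positive linear systems, {\it Eur. J. Control} 11 (2005), 632--644.

\bibitem{BO} T.~Ba\c sar and G.~J.~Olsder, {\it Dynamic Noncooperative Game
Theory}, 2nd ed., SIAM, 1999.

\bibitem{CD} R.~M.~Cyert and M.~H.~DeGroot, Multiperiod decision models with
alternating choice as a solution to the duopoly problem, {\it Quart. J. Econ.}
84 (1970), 410--429.

\bibitem{E00} J.~C.~Engwerda, Feedback Nash equilibria in the scalar infinite
horizon LQ-game, {\it Automatica} 36 (2000), 135--139.

\bibitem{E05} J.~C.~Engwerda, {\it LQ Dynamic Optimization and Differential
Games}, Wiley, 2005.

\bibitem{E07} J.~C.~Engwerda, Algorithms for computing Nash equilibria in
deterministic LQ games, {\it Comput. Manag. Sci.} 4 (2007), 113--140.

\bibitem{FJA} G.~Freiling, G.~Jank and H.~Abou-Kandil, On global existence of
solutions to coupled matrix Riccati equations in closed-loop Nash games, {\it
IEEE Trans. Automat. Control} 41 (1996), 264--269.

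\bibitem{K} R.~E.~Kalman, When is a linear control system optimal?, {\it J.
Basic Eng.} 86 (1964), 51--60.

\bibitem{LG} T.-Y.~Li and Z.~Gaji\'c, Lyapunov iterations for solving coupled
algebraic Riccati equations of Nash differential games and algebraic Riccati
equations of zero-sum games, in {\it New Trends in Dynamic Games and
Applications}, Birkh\"auser, 1995, 333--351.

\bibitem{MT} E.~Maskin and J.~Tirole, A theory of dynamic oligopoly, I, {\it
Econometrica} 56 (1988), 549--569.

\bibitem{PMC} G.~P.~Papavassilopoulos, J.~V.~Medanic and J.~B.~Cruz, Jr., On
the existence of Nash strategies and solutions to coupled Riccati equations in
linear-quadratic games, {\it J. Optim. Theory Appl.} 28 (1979), 49--76.

\bibitem{PS} C.~Possieri and M.~Sassano, An algebraic geometry approach for the
computation of all linear feedback Nash equilibria in LQ differential games,
{\it Proc. 54th IEEE Conference on Decision and Control}, 2015.

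\bibitem{SH} A.~W.~Starr and Y.~C.~Ho, Nonzero-sum differential games, {\it J.
Optim. Theory Appl.} 3 (1969), 184--206.

\bibitem{WSE} A.~J.~T.~M.~Weeren, J.~M.~Schumacher and J.~C.~Engwerda,
Asymptotic analysis of linear feedback Nash equilibria in nonzero-sum
linear-quadratic differential games, {\it J. Optim. Theory Appl.} 101 (1999),
693--722.

\bibitem{Y} J.~Yong, A deterministic linear quadratic time-inconsistent optimal
control problem, {\it Math. Control Relat. Fields} 1 (2011), 83--118.

\end{thebibliography}
\end{document}
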